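\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Steiner forest reduces to Steiner tree, up to the widths of its trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We turn any $\rho$-approximation algorithm for Steiner tree into an algorithm
for Steiner forest in general graphs whose output has length at most
$(\rho+\eps)\OPT+O_\eps(W)$. Here $W$ is the sum, over the trees of an optimal
forest, of the length of the longest demand in the tree. The proof rests on a
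reduction, losing only a factor $1+\eps$, of arbitrary Steiner forest instances
to instances with bounded spread and constant-size components.
\end{abstract}

\section{Introduction}

An instance of {\em Steiner forest} consists of a connected graph $G$ with
nonnegative edge-lengths and a set $\mathcal D$ of vertex pairs, the
{\em demands}. Their ends are the {\em terminals}. A {\em solution} is a forest
that connects the two ends of each demand, and we want a shortest one. In
{\em Steiner tree}, all the terminals must be connected to each other.

In planar graphs the two problems are equally approximable. Bateni, Hajiaghayi,
and Marx~\cite{BHM} extended the approximation scheme for Steiner
tree~\cite{BKM} to Steiner forest, and Eisenstat, Klein, and
Mathieu~\cite{EKM} made it run in near-linear time. In general graphs the known
ratios are far apart. Steiner tree can be approximated within
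$\ln 4+\eps<1.39$~\cite{BGRS,TZ}, and recently within less than
$\ln 4$~\cite{belowln4,improved}. For Steiner forest, the ratio
$2$~\cite{AKR,GW} stood until Ahmadi et al.~\cite{AGHJM} obtained $2-10^{-11}$,
which Gupta and Traub~\cite{GT} lowered to $1.994$.

Is Steiner forest really harder? We show that it can be harder only on account
of trees that are not much longer than a single one of their demands. The
{\em length} of a demand is the distance between its ends. Following Gro{\ss}
et al.~\cite{GGKMSSV}, the {\em width} of a tree of a solution is the largest
length of a demand in it, and the width of a solution is the sum of the widths
of its trees. Thus $\wid(O)\le\len(O)$ for every solution $O$. All algorithms
in this paper are deterministic.

\begin{theorem}\label{thm:main}
Suppose Steiner tree has a polynomial-time $\rho$-approximation algorithm. For
every $\eps>0$ there are a constant $C_\eps$ and a polynomial-time algorithm
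for Steiner forest whose output has length at most
\[(\rho+\eps)\len(O)+C_\eps\wid(O)\]
for every solution $O$.
\end{theorem}

By~\cite{TZ}, the conclusion holds unconditionally with $\rho=\ln 4$, and it
improves with every improvement for Steiner tree.

The theorem has a converse. Glue $N$ copies of a Steiner tree instance at one
terminal. The union of their optimal trees has length $N\cdot\OPT$ and width at
most $\OPT$. So an algorithm with guarantee $\rho\len(O)+C\wid(O)$ solves one
of the copies within a factor $\rho+C/N$. Hence the infimum of the achievable
leading coefficients is {\em exactly} the approximation threshold of Steiner
tree.

Our second result has no additive term. The {\em spread} of an instance is the
ratio of the largest to the smallest distance between distinct terminals.

\begin{theorem}\label{thm:spread}
For every $\eps>0$ there is a constant $K$ such that a polynomial-time
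$\alpha$-approximation algorithm for Steiner forest instances of spread at most
$2K$ yields a polynomial-time $(\alpha+\eps)$-approximation algorithm for all
instances.
\end{theorem}

The constants $C_\eps$ and $K$ are $2^{O(\eps^{-2}\log(1/\eps))}$. With the
leading coefficient that Robins and Zelikovsky~\cite{RZ} obtained for Steiner
tree, $1+\frac{\ln 3}{2}<1.55$, the coefficient of the width can be made small.

\begin{theorem}\label{thm:explicit}
For every $\eps>0$ there is a polynomial-time algorithm for Steiner forest
whose output has length at most
$\bigl(1+\frac{\ln 3}{2}+\eps\bigr)\len(O)+\frac23\wid(O)$ for every solution
$O$.
\end{theorem}

For small $\eps$ this beats the ratio $1.994$ whenever some optimal solution
has width at most two thirds of its length. We have not been able to remove the
width term, and we claim no new ratio that holds on all instances.

\section{Techniques}

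\subsection{Components of constant size}

The algorithms of \cite{RZ,BGRS,TZ} start from the theorem of Borchers and
Du~\cite{BD}: at a loss of $1+\eps$, a Steiner tree can be assembled from
components with a constant number of terminals. Gupta and Traub~\cite{GT} can
apply it to forests only within ``actively connected'' sets, and they extend
the primal-dual algorithm, at a price, to create such sets. We give a
counterpart for forests that loses only $1+\eps$.

\begin{Definition}
A {\em hub instance} is an instance $(G,\mathcal D)$ together with a {\em
price} $R$. A {\em hub solution} $F$ is a partition of the terminals into
groups, with a tree spanning each group. Some groups, and their trees, are {\em
marked}. Every group that separates a demand must be marked. The {\em cost} of
$F$ is the total length of its trees plus $R$ for each mark. Its {\em width} is
the sum, over unmarked groups, of the largest length of a demand in the group.
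It is {\em $k$-restricted} if each group has at most $k$ terminals.

The instance is {\em $K$-bounded} if, for some $a>0$, distinct terminals are at
distance at least $a$ and $a\le R\le Ka$.
\end{Definition}

A hub instance is just Steiner forest in the graph obtained by joining a new
vertex, the {\em hub}, to every vertex by an edge of length $R$. Trees that
intersect can be merged without raising the cost. Finding a cheapest
$k$-restricted solution is a set partitioning problem with sets of size at most
$k$.

\begin{Definition}
Given $K$ and $k$, an {\em $(\alpha,\beta)$-algorithm} takes a $K$-bounded hub
instance and, in polynomial time, returns a hub solution of cost at most
$\alpha\cost(F)+\beta\wid(F)$ for every $k$-restricted hub solution $F$.
\end{Definition}

\begin{theorem}[Reduction]\label{thm:reduction}
For every $\eps>0$ there are $K,k\le 2^{O(\eps^{-2}\log(1/\eps))}$ with the
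following property. For $1\le\alpha\le2$ and $\beta\ge0$, an
$(\alpha,\beta)$-algorithm yields a polynomial-time algorithm for Steiner
forest whose output has length at most
$(1+\eps)(\alpha\len(O)+\beta\wid(O))$ for every solution $O$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:spread}]
We may assume $\rho,\alpha\le2$. A $K$-bounded hub instance is a Steiner forest
instance of spread at most $2K$, so Theorem~\ref{thm:spread} is the case
$\beta=0$.

For Theorem~\ref{thm:main}, return a $\rho$-approximate Steiner tree on the hub
and all the terminals. Each unmarked group of $F$ contains a demand of length
at least $a\ge R/K$. So marking all of them costs at most $K\wid(F)$, and we
have a $(\rho,\rho K)$-algorithm. Rescale $\eps$.
\end{proof}

\subsection{Removing one scale}

It is tempting to serve the short demands, contract what was bought, and go on
to the next scale. The trouble is that the optimal route of a long demand may
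pass many short demands and serve them on the way. If we serve them first in
some other manner, we pay for that route again, possibly at every scale.

We therefore commit to a solution only in part of the graph. Near a long tree
of our solution, or where our solution is dense, long routes can be diverted at
negligible cost. There we use the $(\alpha,\beta)$-algorithm. The remaining
short demands fall into well-separated {\em pockets} of constant size. We
postpone them and record their effect in the metric: a new edge $uv$ has, as
its length, the {\em marginal} cost of connecting $u$ to $v$ given that certain
pockets must be served anyway. Many such edges may claim a discount from the
same pocket. The key step, Lemma~\ref{lem:untangle}, untangles any system of
routes so that each pocket is used by only one piece. We apply it both to the
optimal solution and to the algorithm's.

The use of an approximate solution to split an instance goes back to
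prize-collecting clustering~\cite{BHM,EKM}. Bartal, Gottlieb, and
Krauthgamer~\cite{BGK} treat dense and sparse regions separately for TSP in
doubling metrics. We also use shifting~\cite{Baker} and ball
growing~\cite{Awerbuch}.

\subsection{Solving bounded instances}

For Theorem~\ref{thm:explicit} we use timed moat growing~\cite{GKPR,KLS,AGHJM}
and a variant of the gain function of~\cite{GT}. As in~\cite{RZ}, we contract
only half of each chosen component. Because terminals expire at different
times, that half has to be chosen differently.

\section{Proof of Theorem~\ref{thm:reduction}}

Assume that $\eps$ is sufficiently small and that $M=1/\eps\ge100$ is an
integer. Constants hidden in $O(\cdot)$ are absolute. We prove the theorem with
$1+O(\eps)$ in place of $1+\eps$. Let
\[\Gamma=\eps^{-8},\qquad \Lambda=\Gamma^M,\qquad K=\Lambda^{2M},\qquad
k=6K/\eps .\]
We regard edges as line segments, so that a neighborhood or a walk may contain
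part of an edge. A finite union of segments can be pruned to a forest of whole
edges that connects the same vertices. Instances with a constant number of
terminals can be solved exactly in polynomial time, by trying all partitions
and using~\cite{DW}.

The algorithm runs in stages. Until Section~\ref{sec:all} we consider one
stage. Its input is an instance $(G,\mathcal D)$ and a number $a$ such that
distinct terminals are at distance at least $a$. All prices lie in $[a,Ka]$. A
tree containing $j\ge2$ terminals has length at least $ja/2$, as one sees by
walking around it. So, if there are $n$ terminals,
\begin{equation}\label{eq:count}
\cost(F)\ge na/2\quad\text{for every hub solution }F.
\end{equation}

\begin{lemma}\label{lem:chop}
Every hub solution $F$ can be made $k$-restricted without increasing its width,
while its cost increases by at most $\eps\cost(F)$.
\end{lemma}
\begin{proof}
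A tree whose group has $j>k$ terminals can be split at a centroid into two
edge-disjoint subtrees, each receiving at least $j/3$ of them. Repeat until no
group is too large, and mark all the new groups. There are at most $3n/k$ of
them. By~\eqref{eq:count} their marks cost at most $6K\cost(F)/k$.
\end{proof}

\subsection{Decomposing a hub solution}\label{sec:decompose}

Fix $R$ with $a\le R$ and $\Lambda R\le Ka$. Let $F$ be a hub solution with
disjoint trees, and let $A$ be its cost at the price $\Lambda R$. We classify
its trees as {\em near}, {\em discarded}, or belonging to a pocket.

\paragraph{Sizes.}
Choose $t=R\Gamma^l$, with $0\le l<M$, such that the unmarked trees with length
in $(t,\Gamma t]$ have total length at most $\eps A$. Discard them. A tree is
{\em large} if it is marked or longer than $\Gamma t$. It is {\em small} if it
is unmarked and has length at most $t$. Put
\[p=t/\eps,\qquad r=\eps^2\Gamma t,\qquad B=r/\eps .\]
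Note that $B\le Ka$. Each large tree contributes at least $\Gamma t$ to $A$, so
\begin{equation}\label{eq:large}
\text{the number of large trees is at most } A/(\Gamma t)=\eps A/B .
\end{equation}

\paragraph{The zone.}
Choose a terminal of each small tree as its {\em center}, and give the center a
weight equal to the length of the tree. A center is {\em crowded} if the weight
within distance $r$ of it exceeds $B$. Take a maximal set of crowded centers at
pairwise distance more than $2r$. There are at most $A/B$ of them. These
centers and the large trees are the {\em anchors}, and
\begin{equation}\label{eq:anchors}
\text{the number of anchors is at most }2\eps A/r .
\end{equation}
Among the values $z=3r+5pj$, $0\le j<M$, choose one such that the centers whose
distance to the nearest anchor lies in $(z-2p,z+3p]$ weigh at most $\eps A$.
Discard their trees. We have $z\le4r$. The {\em zone} $Z$ is the set of points
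within distance $z$ of an anchor.

The near trees are the large trees and the small trees whose centers are within
$z-2p$ of an anchor. The {\em near demands} are those with ends in near trees.
Every terminal of a near tree is within $z-p$ of an anchor. Every crowded
center is within $2r$ of an anchor, so its tree is near.

\paragraph{Pockets.}
While an unclassified center $v$ remains, let $W_i$ be the unclassified weight
within distance $5pi$ of $v$. Take the least $i\ge0$ with
$W_{i+1}\le(1+\eps)W_i$. The trees counted in $W_i$ form a {\em pocket}, which
we identify with its set of demands. Discard the other trees counted in
$W_{i+1}$.

For a pocket $C$, let $N(C)$ be the set of points within distance $p$ of its
terminals, and let $o(C)=\OPT(G,C)$. For a set $X$ of pockets let
$o(X)=\sum_{C\in X}o(C)$. Let $\mathcal C$ be the set of all pockets.

\begin{lemma}\label{lem:pockets}
The discarded trees have total length at most $3\eps A$. The sets $N(C)$ are
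disjoint from each other and from $Z$, and have diameter at most $r$. Each
pocket $C$ satisfies $a\le o(C)\le B$, has at most $2o(C)/a$ terminals, and has
only demands of length at most $t$.
\end{lemma}
\begin{proof}
Each of the three steps discards at most $\eps A$. Let
$h=\lfloor r/(20p)\rfloor=\lfloor\eps^{-5}/20\rfloor$. If the chosen $i$ were
at least $h$, then $W_h\ge(1+\eps)^ha>Ka\ge B$, because
$\ln K=16\eps^{-2}\ln(1/\eps)$. This is impossible, as $v$ is not crowded. So
the centers of a pocket are within $r/4$ of $v$, and $o(C)\le W_i\le B$.

Every point of $N(C)$ is within $2p$ of a center of $C$. Those centers are more
than $5p$ from the centers of other pockets, and more than $z+3p$ from the
anchors. This gives the claims about $N(C)$. The remaining claims hold because
terminals are at least $a$ apart and the trees of a pocket are small.
\end{proof}

For a solution $O$ of $(G,\mathcal D)$, let $w_R(O)$ be the total width of
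those trees of $O$ whose length is less than $R/\eps$.

\begin{lemma}\label{lem:zone}
For every solution $O$, the near demands have a hub solution whose cost at
price $R$ is at most $(1+\eps)\len(O\cap Z)$ and whose width is at most
$w_R(O)$.
\end{lemma}
\begin{proof}
Group their terminals by the components of $O\cap Z$, and mark the components
of length at least $R/\eps$. An unmarked component containing such a terminal
is shorter than $R/\eps\le p$. So it lies in the interior of $Z$ and is a whole
tree of $O$.
\end{proof}

\subsection{The next instance}\label{sec:next}

Let $G_1$ be $G$ with the edges of the large trees given length zero. This
affects nothing outside $Z$. The sets $Z$ and $N(C)$ and the numbers $o(C)$
remain as defined in $G$.

\begin{center}
\fbox{\parbox{0.93\linewidth}{
{\bf The next instance $(G',\mathcal D')$:}
\begin{enumerate}
\item Start with $G_1$. Keep only the demands whose ends lie in different trees
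of $F$. (Such trees are marked.)
\item For all vertices $u,v$ and every set $X$ of pockets with $o(X)\le2B$, add
an edge $uv$, called a {\em shortcut}, of length
\[\max\bigl\{0,\ \OPT\bigl(G_1,\ \{uv\}\cup\textstyle\bigcup X\bigr)-o(X)\bigr\}+6r .\]
\item While two distinct remaining terminals are at distance less than
$R/\eps$, contract a shortest path between a closest such pair. Delete demands
whose ends coincide.
\end{enumerate}}}
\end{center}

Each set $X$ in step~2 involves at most $4K$ terminals, so the construction
takes polynomial time. Of parallel edges we keep only a shortest one.
By~\eqref{eq:large}, the paths contracted in step~3 have total length at most
$\eps A$.

\subsection{Locality and untangling}

Serving a pocket is a local matter, even with the help of a given walk.

\begin{lemma}\label{lem:local}
Let $O$ be a subgraph of $G_1$ that connects the demands of a pocket $C$, and
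let $Q$ be a walk in $G_1$. We can connect the demands of $C$ by adding to $Q$
a set of length at most
\[\len\bigl((O\setminus Q)\cap N(C)\bigr)+\eps\,o(C).\]
Moreover, $\len(O\cap N(C))\ge(1-\eps)\,o(C)$.
\end{lemma}
\begin{proof}
Let $J$ be the closure of $(O\setminus Q)\cap N(C)$. If $\len(J)\ge o(C)$, add
an optimal solution for $C$. Otherwise consider a component of $Q\cup J$ that
separates a demand of $C$ and does not contain $Q$. Follow the path of that
demand in $O$, starting from its end in this component. The path stays in the
component until it leaves $N(C)$. So the component contains length at least $p$
of $J$.

Hence at most $1+\len(J)/p$ components separate demands of $C$. A shortest path
in $G$ for an unsatisfied demand has length at most $t$ and merges two of these
components. So it suffices to add $J$ and further length
$t\len(J)/p\le\eps\,o(C)$.

For the last claim, take $Q$ to be empty. If $\len(J)<o(C)$, the construction
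gives a solution for $C$ in $G$ of length at most $\len(J)+\eps\,o(C)$.
\end{proof}

\begin{lemma}[Untangling]\label{lem:untangle}
Given walks $P_1,\dots,P_m$ between vertices of $G_1$, we can find in
polynomial time at most $2m+A/B$ nonoverlapping subwalks, called {\em pieces},
and at most two {\em links} per piece, with the following properties.
\begin{enumerate}
\item Each link either is a path of length at most $r$ between two points of
one set $N(C)$, or is a trivial path at an end of some $P_i$.
\item The pieces, the links, and the ends of the walks, glued at the ends of
the links, form a forest in which the two ends of each $P_i$ are connected.
\item Each piece $Q$ has a set $X_Q$ of pockets with $o(X_Q)\le2B$, and these
sets are disjoint. If $C\notin X_Q$, then $Q$ meets $N(C)$ at most at its two
ends.
\end{enumerate}
\end{lemma}
\begin{proof}
The forest is abstract: other intersections in $G_1$ are ignored. Initially it
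consists of the distinct ends of the walks, as isolated nodes. Pockets are
initially {\em unclaimed}. When a piece $Q$ claims $C$, we fix a point of $Q$
in $N(C)$ as the {\em post} of $C$.

Process the walks in turn. Let the current walk $P$ go from $u$ to $v$. Its
{\em stations} are its first position, attached to the node $u$; its last
position, attached to the node $v$; and every position in $N(C)$ for a claimed
pocket $C$, attached to the post of $C$. A position may be a station in more
than one way.

\begin{center}
\fbox{\parbox{0.9\linewidth}{
While $u$ and $v$ are in different components of the forest:
\begin{itemize}
\item Let $x$ be the last station of $P$ attached to the component of $u$.
\item Follow $P$ from $x$ to the first position $y$, possibly $x$ itself, such
that (i) $y$ is a station attached to another component, or (ii) the set $X$ of
unclaimed pockets $C$ with $N(C)$ meeting $P[x,y]$ has $o(X)\ge B$.
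\item Add the piece $Q=P[x,y]$, and link $x$ to its point of attachment. In
case (i), also link $y$ to its point of attachment in the other component.
\item Let $Q$ claim all unclaimed pockets $C$ with $N(C)$ meeting $Q$. They
form $X_Q$.
\end{itemize}}}
\end{center}

The positions $x$ and $y$ exist because the sets $N(C)$ are closed. After an
iteration, $y$ is a station attached to the component of $u$, so the next piece
starts at or after $y$. No cycle is created. Case (i) merges two components, so
it occurs at most $2m$ times overall. Case (ii) occurs at most
$o(\mathcal C)/B\le A/B$ times.

No station lies strictly between $x$ and $y$, so the interior of $Q$ avoids
$N(C)$ for every pocket $C$ claimed earlier. Finally, a position lies in at
most one set $N(C)$, and $o(C)\le B$, so $o(X_Q)\le2B$.
\end{proof}

\subsection{Lifting}

\begin{lemma}\label{lem:lift}
A solution of $(G',\mathcal D')$ can be turned in polynomial time into a
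solution of $(G,\mathcal D)$ that is longer by at most $(1+3\eps)A$. The same
holds for the cost of hub solutions at any one price.
\end{lemma}
\begin{proof}
View a hub solution as a set of edges and a set of marked vertices. The
construction preserves all connections between vertices, so the marks can be
left where they are.

Undo step~3, adding the contracted paths at a cost of at most $\eps A$. Let
$e_1,\dots,e_m$ be the shortcuts now in use. Let $X_i$ be the set of pockets
and $J_i$ the optimal forest in $G_1$ that define $e_i$. Let $P_i$ be the path
in $J_i$ between the ends of $e_i$. Replace the shortcuts by the pieces and
links that Lemma~\ref{lem:untangle} produces from $P_1,\dots,P_m$.

Let $X_i^*$ consist of the pockets of $X_i$ that are claimed by pieces of
$P_i$. These sets are disjoint. If $C\in X_i^*$ is claimed by $Q$, serve $C$ by
Lemma~\ref{lem:local}, applied to $J_i$ and $Q$, and let $s(C)$ be the length
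added. Serve every other pocket optimally.

Fix $i$. The following parts of $J_i$ overlap only in sets of length zero:
\begin{itemize}
\item the pieces of $P_i$;
\item the sets $(J_i\setminus Q)\cap N(C)$, for $C\in X_i^*$ claimed by $Q$;
\item the sets $J_i\cap N(C)$, for $C\in X_i\setminus X_i^*$.
\end{itemize}
By Lemma~\ref{lem:local}, a set of the second kind has length at least
$s(C)-\eps\,o(C)$, and one of the third kind has length at least
$(1-\eps)o(C)$. Since $\eps\,o(X_i)\le2r$,
\[\sum_{Q\text{ piece of }P_i}\len(Q)+\sum_{C\in X_i^*}\bigl(s(C)-o(C)\bigr)
\ \le\ \len(J_i)-(1-\eps)o(X_i)\ \le\ \len(e_i)-4r .\]
The links have total length at most $2r(2m+A/B)=4rm+2\eps A$. So replacing the
shortcuts and serving all the pockets adds at most $o(\mathcal C)+2\eps A$.

Finally, add all the trees of $F$ that are not in pockets. Their length is at
most $A-o(\mathcal C)$. They serve the remaining demands and pay for the edges
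whose length was set to zero in $G_1$.
\end{proof}

\subsection{The optimum decreases}

The next lemma says that everything a solution spends in the zone, and the full
cost of the pockets, disappears from the next instance.

\begin{lemma}\label{lem:drop}
For every solution $O$ of $(G,\mathcal D)$ there is a solution $O'$ of
$(G',\mathcal D')$ with
\[\len(O')\le\len(O)-\len(O\cap Z)-o(\mathcal C)+O(\eps)A .\]
Surviving demands that lie in the same tree of $O$ lie in the same tree of
$O'$.
\end{lemma}
\begin{proof}
It suffices to connect, in $G_1$ with its shortcuts, every two marked trees of
$F$ that are connected by $O$.

{\em First step: emptying the zone.} Form an auxiliary graph from the closure
of $O\setminus Z$ and one node for each anchor. Add a {\em connector} from each
point of that closure in $Z$ to a nearest anchor, and between every two anchors
at distance at most $2z$. A connector stands for a shortest path. It lies in
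$Z$ and has length at most $8r$.

A path inside $Z$ is covered by the closed $z$-neighborhoods of the anchors, so
the anchors whose neighborhoods it meets are joined by connectors. Hence
anchors connected by $O$ are connected in the auxiliary graph. Take a minimal
subgraph that preserves the connections between marked trees. It is a forest
whose leaves are marked trees. Its other nodes have degree at least two, so the
anchors in it have average degree at most two. By~\eqref{eq:anchors}, its
connectors have total length at most $32\eps A$.

Cut this forest at the marked trees and at the nodes of degree at least three.
The latter are anchors or vertices, since a point in the interior of an edge
has degree at most two. Represent each anchor by one of its vertices.
By~\eqref{eq:large} we obtain $m\le2\eps A/B$ walks between vertices of $G_1$.
Inside $Z$ they have total length at most $32\eps A$. Outside $Z$ they traverse
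only parts of $O$, each at most once.

{\em Second step: introducing shortcuts.} Apply Lemma~\ref{lem:untangle} to
these walks. There are $O(A/B)=O(\eps A/r)$ pieces. For a piece $Q$ let
\[\mu(Q)=\len(Q)+\sum_{C\in X_Q}
\Bigl(\len\bigl((O\setminus Q)\cap N(C)\bigr)-(1-\eps)\,o(C)\Bigr).\]
The last claim of Lemma~\ref{lem:local} gives $\mu(Q)\ge0$. No part of $O$ of
positive length is counted twice in $\sum_Q\mu(Q)$. For an unclaimed pocket
$C$, the set $O\cap N(C)$ is not counted at all, and its length is at least
$(1-\eps)o(C)$. Therefore
\begin{equation}\label{eq:mu}
\sum_Q\mu(Q)\le\len(O)-\len(O\cap Z)+32\eps A-(1-\eps)\,o(\mathcal C).
\end{equation}

Prune the forest of Lemma~\ref{lem:untangle} until all its leaves are ends of
the walks. What remains of a piece, if anything, is a subwalk whose ends are
ends of links. Those ends are within distance $r$ of vertices. Call the piece
{\em exceptional} if a branch point of the pruned forest lies in the interior
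of this subwalk. At most $2m$ pieces are exceptional. Keep them, and keep all
the links. An exceptional piece $Q$ has length at most $\mu(Q)+2B$.

For any other piece $Q$, let its remaining subwalk go from $x$ to $y$. Choose
vertices $u$ and $v$ within distance $r$ of $x$ and $y$, respectively. By
Lemma~\ref{lem:local},
\[\OPT\bigl(G_1,\ \{uv\}\cup\textstyle\bigcup X_Q\bigr)-o(X_Q)\le\mu(Q)+2r .\]
Replace the subwalk by a path from $x$ to $u$, the shortcut $uv$, and a path
from $v$ to $y$. Their total length is at most $\mu(Q)+10r$.

The result has the required connections. Its length is at most
$\sum_Q\mu(Q)+4mB$ plus $12r$ per piece, which is $\sum_Q\mu(Q)+O(\eps)A$.
Apply~\eqref{eq:mu}.
\end{proof}

\subsection{The algorithm}\label{sec:all}

The decomposition needs a solution at the high price $\Lambda R$, whereas
Lemma~\ref{lem:zone} bounds the cost at the low price $R$. We find a value of
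$R$ at which the difference is negligible.

\begin{center}
\fbox{\parbox{0.93\linewidth}{
{\bf Stage$(G,\mathcal D,a)$:} \quad If $\mathcal D$ is empty, return the empty
forest.
\begin{enumerate}
\item Let $R_j=\Lambda^{M+j}a$ for $0\le j\le M$. Let $F_M$ be a
$2$-approximate hub solution at price $R_M$~\cite{AKR,GW}.
\item For $j=M-1,\dots,0$, decompose $F_{j+1}$ as in
Section~\ref{sec:decompose}, with $R=R_j$. Run the $(\alpha,\beta)$-algorithm
on the near demands at price $R_j$. Add the discarded trees and an optimal
solution for each pocket, and merge intersecting trees. Call the result $F_j$.
\item Let $A_j$ be the cost of $F_j$ at price $R_j$. Choose $j$ with
$A_{j+1}\le A_j+\eps A_M$.
\item Build $(G',\mathcal D')$ from the decomposition of $F=F_{j+1}$, with
$R=R_j$. Call Stage$(G',\mathcal D',R_0)$ and lift the result.
\end{enumerate}}}
\end{center}

The index in step~3 exists because the $M$ differences $A_{j+1}-A_j$ sum to at
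most $A_M$. The recursive call is legitimate because distinct terminals of $G'$
are at distance at least $R/\eps\ge R_0$.

Initially, scale the lengths to integers, contract the edges of length zero,
and take $a=1$. All lengths remain integers. Neither distances nor the number
of vertices ever increase, and $a$ grows by a factor $\Lambda^M$ per stage. So
the number of stages and the running time are polynomial.

Fix a solution $O$ of the original instance. Let $O^1=O$, and obtain $O^{i+1}$
from $O^i$ by Lemma~\ref{lem:drop} in stage $i$. For that stage, write
$A^i=A_{j+1}$, $\hat A^i=A_M$, and $w^i=w_R(O^i)$. Lemmas~\ref{lem:chop},
\ref{lem:pockets} and~\ref{lem:zone} give
\[A_j\le\alpha(1+\eps)^2\len(O^i\cap Z)+\beta w^i+o(\mathcal C)+3\eps A^i .\]
With Lemma~\ref{lem:drop}, the choice of $j$, and $1\le\alpha\le2$, this yields
\begin{equation}\label{eq:stage}
A^i\le\alpha(1+\eps)^2\bigl(\len(O^i)-\len(O^{i+1})\bigr)+\beta w^i
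+O(\eps)A^i+\eps\hat A^i .
\end{equation}

\begin{lemma}\label{lem:sums}
$\sum_i\hat A^i\le5\sum_iA^i$ and $\sum_iw^i\le\wid(O)$.
\end{lemma}
\begin{proof}
Every price of stage $i+1$ is at least the price $R_M$ of stage $i$. Lift the
hub solution chosen in stage $i+1$. By Lemma~\ref{lem:lift}, the optimum of
stage $i$ at price $R_M$ is at most $A^{i+1}+(1+3\eps)A^i$, where $A^{i+1}=0$
if no demands remain. The number $\hat A^i$ is at most twice this. The first
claim follows.

A tree of $O^i$ counted in $w^i$ is shorter than $R/\eps$, so none of its
demands survives stage $i$. Charge its width to the tree $T$ of $O$ that
contained its longest demand. Distances have not increased, so the charge is at
most the width of $T$. All the demands of $T$ present in stage $i$ lie in this
one tree of $O^i$. Hence $T$ is charged only once.
\end{proof}

Summing~\eqref{eq:stage} over the stages gives
$\sum_iA^i\le(1+O(\eps))(\alpha\len(O)+\beta\wid(O))$. By
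Lemma~\ref{lem:lift}, the output has length at most $(1+3\eps)\sum_iA^i$. This
proves Theorem~\ref{thm:reduction}.

\section{Proof of Theorem~\ref{thm:explicit}}

We give a $(1+\frac{\ln3}{2}+2\eps,\frac23)$-algorithm for any fixed $K$ and
$k$. This suffices by Theorem~\ref{thm:reduction}, since $\wid(O)\le\len(O)$.

Fix a $k$-restricted hub solution $F$, and let $c=\cost(F)$. If there are at
most $2K/\eps$ terminals, solve the instance exactly. Otherwise $R\le\eps c$
by~\eqref{eq:count}. From now on we work in the graph that includes the hub.

\subsection{Timed moat growing}

Suppose each vertex $v$ has a {\em lifetime} $\tau_v\ge0$, and call $v$ {\em
live} at the times $\theta<\tau_v$. The {\em moats} are the components of the
subgraph of tight edges. A moat is {\em active} if it contains a live vertex.
Each active moat loads every edge leaving it at unit rate, and an edge is {\em
tight} when its load equals its length. Let $n(\theta)$ be the number of active
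moats, and let $\Phi=2\int n(\theta)\,d\theta$.

\begin{lemma}\label{lem:monotone}
If lengths are decreased or lifetimes are increased, then at every time each
old moat is contained in a new moat.
\end{lemma}
\begin{proof}
Let $\sigma_v(\theta)$ be the time that $v$ has spent in active moats. The
moats are the components of the edges $uv$ whose length is at most
$\sigma_u(\theta)+\sigma_v(\theta)$. Use induction over the events of the two
runs. As long as the claim holds, a vertex that is in an active moat of the old
run is in one of the new run. So at the next event each $\sigma_v$ is at least
as large in the new run, and the claim still holds.
\end{proof}

Run the primal-dual algorithm of~\cite{AKR,GW}, in which a moat is active while
it separates a demand. For a terminal $v$, let $\tau_v$ be the time at which
$v$ has joined all its partners. Give the other vertices lifetime zero. The
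timed run then coincides with the primal-dual run. Every active moat is crossed
by $F$, so $\Phi\le2c$. Until its ends are joined, a demand is separated by two
active moats. So $2\tau_v$ is at most the largest length of a demand at $v$,
and in particular $\tau_v\le R$.

Now raise the lifetime of the hub to $R$. By Lemma~\ref{lem:monotone}, the
resulting potential satisfies
\begin{equation}\label{eq:start}
\Phi_0\le2c+2R .
\end{equation}
These lifetimes stay fixed while we set the lengths of some edges to zero.

For any such lengths we can find a solution of length at most $\Phi$, by the
argument of~\cite{GW}. By Lemma~\ref{lem:monotone}, no inactive moat separates
a demand. Take the forest of edges that merged moats, and prune it to a minimal
solution. At each time this solution forms a forest on the moats in which no
inactive moat is a leaf. So the active moats have average degree at most two.
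Now integrate over time.

\subsection{Contracting half of a component}

Let $U$ be a set of terminals, possibly together with the hub. Let
$n_U(\theta)$ be the number of moats that contain a live vertex of $U$, and
define
\[\gain(U)=2\int\max\{n_U(\theta)-1,0\}\,d\theta .\]

\begin{lemma}\label{lem:half}
Let $T$ be a tree that spans $U$ and has all its leaves in $U$. We can find
$L\subseteq T$ with $\len(L)\le\len(T)/2$ such that setting the lengths in $L$
to zero decreases $\Phi$ by at least $\gain(U)-\len(T)+\len(L)$.
\end{lemma}
\begin{proof}
List $U$ as $u_0,u_1,\dots$ by nonincreasing lifetime. Let $P_0=\{u_0\}$, and
let $P_i$ be the path in $T$ from $u_i$ to $P_0\cup\dots\cup P_{i-1}$. The {\em
parent} of $P_i$ is the first path that contains its last vertex. Let $L$ be
the union of the paths of even depth or the union of those of odd depth,
whichever is shorter.

Consider the new run at a time $\theta$ when $U$ has a live vertex. Call a moat
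{\em special} if it contains a live vertex of $U$, and let $m(\theta)$ be the
number of special moats. The paths $P_i$ with $u_i$ live form a subtree
$T_\theta$, whose leaves lie in special moats. A branch vertex of $T_\theta$
lies on one of these paths and on its parent. One of the two now has length
zero, so the branch vertex also lies in a special moat.

Hence $T_\theta$ splits into edge-disjoint paths whose ends lie in special
moats. Since $T_\theta$ is connected, at least $m(\theta)-1$ of these paths
join different moats. So $T$ is loaded at rate at least $2(m(\theta)-1)$, and
\[2\int\max\{m(\theta)-1,0\}\,d\theta\le\len(T)-\len(L).\]
By Lemma~\ref{lem:monotone}, the new run has at most
$n(\theta)-n_U(\theta)+m(\theta)$ active moats. The lemma follows by
integrating.
\end{proof}

\subsection{The greedy algorithm}

Let $\operatorname{st}(U)$ be the length of a shortest tree spanning $U$, under
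the current lengths. If $\operatorname{st}(U)=0$, then $\gain(U)=0$.

\begin{center}
\fbox{\parbox{0.93\linewidth}{
While some $U$ with $|U|\le k+1$ has $\gain(U)>\operatorname{st}(U)$:\\
\hspace*{1.5em}choose $U$ to maximize
$\lambda=\gain(U)/\operatorname{st}(U)$;\\
\hspace*{1.5em}apply Lemma~\ref{lem:half} to a shortest tree spanning $U$;\\
\hspace*{1.5em}buy $L$ and set its lengths to zero.\\
Return the edges bought, together with a solution of current length at most
$\Phi$.}}
\end{center}

An iteration decreases $\Phi$ by at least
$(\lambda-1)\operatorname{st}(U)+\len(L)$. This is positive, so some positive
length becomes zero, and there is at most one iteration per edge. It is also at
least $(2\lambda-1)\len(L)$.

Let $U_1,U_2,\dots$ be the groups of $F$, with the hub added to each marked
group. Then $\sum_i\operatorname{st}(U_i)\le c$. Each active moat contains the
hub or a live terminal of some group. So $n(\theta)$ exceeds
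$\sum_i\max\{n_{U_i}(\theta)-1,0\}$ by at most one for the hub, while it is
live, and one for each unmarked group with a live terminal. With
$W=\wid(F)+2R$, it follows that throughout the algorithm
\[\Phi\le\sum_i\gain(U_i)+W .\]
Thus $\lambda\ge\max\{1,(\Phi-W)/c\}$ in each iteration, and $\Phi\le c+W$ at
the end.

Define $\psi(x)=x$ for $x\le c+W$, and
\[\psi(x)=c+W+\frac c2\ln\Bigl(\frac{2(x-W)}{c}-1\Bigr)\quad\text{for }x>c+W.\]
This function is increasing and concave, and $\psi'(\Phi)\ge1/(2\lambda-1)$ in
each iteration. So an iteration decreases $\psi(\Phi)$ by at least the length
it buys. At the end $\psi(\Phi)=\Phi$. Hence the output costs at most
$\psi(\Phi_0)$. The tangent to $\psi$ at $2c+W$ has slope $1/3$, so
by~\eqref{eq:start},
\[\psi(\Phi_0)\le\Bigl(1+\frac{\ln3}{2}\Bigr)c+W+\frac{2R-W}{3}
=\Bigl(1+\frac{\ln3}{2}\Bigr)c+\frac23\wid(F)+2R .\]
Since $R\le\eps c$, this proves Theorem~\ref{thm:explicit}.

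\begin{thebibliography}{99}\small
\bibitem{AKR} A.~Agrawal, P.~Klein, and R.~Ravi. When trees collide: An
approximation algorithm for the generalized Steiner problem on networks.
{\em SIAM J. Comput.}, 24, 1995.
\bibitem{AGHJM} A.~Ahmadi, I.~Gholami, M.~Hajiaghayi, P.~Jabbarzade, and
M.~Mahdavi. Breaking a long-standing barrier: $2-\varepsilon$ approximation for
Steiner forest. In {\em FOCS}, 2025. arXiv:2504.11398.
\bibitem{Awerbuch} B.~Awerbuch. Complexity of network synchronization.
{\em J. ACM}, 32, 1985.
\bibitem{Baker} B.~Baker. Approximation algorithms for NP-complete problems on
planar graphs. {\em J. ACM}, 41, 1994.
\bibitem{BGK} Y.~Bartal, L.-A.~Gottlieb, and R.~Krauthgamer. The traveling
salesman problem: Low-dimensionality implies a polynomial time approximation
scheme. In {\em STOC}, 2012.
\bibitem{BHM} M.~Bateni, M.~Hajiaghayi, and D.~Marx. Approximation schemes for
Steiner forest on planar graphs and graphs of bounded treewidth. {\em J. ACM},
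58, 2011.
\bibitem{BD} A.~Borchers and D.-Z.~Du. The $k$-Steiner ratio in graphs.
{\em SIAM J. Comput.}, 26, 1997.
\bibitem{BKM} G.~Borradaile, P.~Klein, and C.~Mathieu. An $O(n\log n)$
approximation scheme for Steiner tree in planar graphs. {\em ACM Trans.
Algorithms}, 5, 2009.
\bibitem{BGRS} J.~Byrka, F.~Grandoni, T.~Rothvo{\ss}, and L.~Sanit\`a. Steiner
tree approximation via iterative randomized rounding. {\em J. ACM}, 60, 2013.
\bibitem{DW} S.~Dreyfus and R.~Wagner. The Steiner problem in graphs.
{\em Networks}, 1, 1971.
\bibitem{EKM} D.~Eisenstat, P.~Klein, and C.~Mathieu. An efficient
polynomial-time approximation scheme for Steiner forest in planar graphs. In
{\em SODA}, 2012. arXiv:1110.1320.
\bibitem{GW} M.~Goemans and D.~Williamson. A general approximation technique
for constrained forest problems. {\em SIAM J. Comput.}, 24, 1995.
\bibitem{GGKMSSV} M.~Gro{\ss}, A.~Gupta, A.~Kumar, J.~Matuschke, D.~Schmidt,
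M.~Schmidt, and J.~Verschae. A local-search algorithm for Steiner forest. In
{\em ITCS}, 2018.
\bibitem{GKPR} A.~Gupta, A.~Kumar, M.~P\'al, and T.~Roughgarden. Approximation
via cost-sharing: A simple approximation algorithm for the multicommodity
rent-or-buy problem. In {\em FOCS}, 2003.
\bibitem{GT} A.~Gupta and V.~Traub. Steiner forest: A simplified better-than-2
approximation. arXiv:2511.18460, 2025.
\bibitem{KLS} J.~K\"onemann, S.~Leonardi, and G.~Sch\"afer. A
group-strategyproof mechanism for Steiner forests. In {\em SODA}, 2005.
\bibitem{RZ} G.~Robins and A.~Zelikovsky. Tighter bounds for graph Steiner tree
approximation. {\em SIAM J. Discrete Math.}, 19, 2005.
\bibitem{TZ} V.~Traub and R.~Zenklusen. Local search for weighted tree
augmentation and Steiner tree. In {\em SODA}, 2022.
\bibitem{belowln4} From Steiner forest to Steiner tree: Breaking the $\ln 4$
barrier. arXiv:2612.21415, 2026.
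\bibitem{improved} An improved Steiner tree approximation algorithm.
arXiv:2612.27841, 2026.
\end{thebibliography}

\end{document}
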